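\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mS}{\mathbb S}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\II}{\mathrm{II}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp stability for Bezout type inequalities]{Sharp stability of the characterization of simplices via Bezout type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le r\le n$ and a convex body $K\subset\R^n$, let $b_r(K)$ be the best constant in the Bezout type inequality
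\begin{multline*}
V(L_1,\dots,L_r,K[n-r])V_n(K)\\ \le b_r(K)\,V(L_1,K[n-1])V(L_2,\dots,L_r,K[n-r+1]).
\end{multline*}
Only simplices have $b_r(K)=1$. This was shown by Saroglou, Soprunov and Zvavitch for $r\ge n-1$, and by Langharst and Wang for all $r$. We prove that if $b_r(K)=1+\e$, then the Banach--Mazur distance $d$ from $K$ to a simplex satisfies $1-1/d\le (n^C\e)^{1/(n-r+1)}$, where $C$ is an absolute constant. The exponent is optimal for every $n$ and $r$. For $r<n$ we also find the optimal leading constant as $\e\to0$; it equals one.

The proof rests on a stability estimate for the volume which is linear in $\e$, and on a sharp inequality between $b_r(K)$ and relative inradii.
\end{abstract}

\maketitle

\section{Introduction}

Through the Bernstein--Kushnirenko--Khovanskii theorem, Bezout's bound on the degree of an intersection becomes a family of inequalities for mixed volumes in which the simplex plays a special role \cite{SZ,SSZ2}. To compare other bodies with the simplex, fix $2\le r\le n$ and a convex body $K\subset\R^n$. Let $b_r(K)$ be the least number $b$ such that
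\begin{multline}\label{e:B}
V(L_1,\dots,L_r,K[n-r])\,V_n(K)\\ \le b\,V(L_1,K[n-1])\,V(L_2,\dots,L_r,K[n-r+1])
\end{multline}
for all convex bodies $L_1,\dots,L_r$. Here $V_n$ is the volume, $V$ is the mixed volume, and $K[j]$ stands for $j$ copies of $K$. These constants are affine invariants, and
$$1\le b_2(K)\le b_3(K)\le\dots\le b_n(K)\le n.$$
The last bound is due to Xiao \cite{Xi}, and the constants $b_2$ and $b_n$ were studied by Szusterman \cite{Sz}. For a simplex all of them equal one.

Soprunov and Zvavitch \cite{SZ} conjectured that $b_2(K)=1$ only for simplices. Saroglou, Soprunov and Zvavitch proved this for polytopes \cite{SSZ1}. The main theorem of their later paper \cite{SSZ2} says that, for $n\geq 3$, a convex body with $b_{n-1}(K)=1$ is a simplex. The full conjecture was recently settled by Langharst and Wang \cite{LW}.

These results give no bound on the distance from $K$ to a simplex when $b_r(K)$ is only close to one. We find the sharp bound for every $r$. Let $d(K)$ be the Banach--Mazur distance from $K$ to a simplex, that is, the least $\lambda\ge 1$ such that $S\subseteq K\subseteq\lambda S+x$ for some simplex $S$ and some $x\in\R^n$. For $0<\delta<1$ consider the truncated simplex
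$$T_\delta=\{x\in\R^n:\ x_1,\dots,x_n\ge0,\ \ \delta\le x_1+\dots+x_n\le1\}.$$

\begin{Th}\label{T:main}
Let $2\le r\le n$ and $m=n-r+1$. Let $K\subset\R^n$ be a convex body and $\e=b_r(K)-1$.
\begin{enumerate}
\item[(i)] With an absolute constant $C$,
$$1-\frac1{d(K)}\le\big(n^C\e\big)^{1/m}.$$
\item[(ii)] If $r<n$, then, with a constant $C_n$ depending only on $n$,
$$d(K)\le 1+\e^{1/m}\Big(1+C_n\,\e^{\frac{m-1}{mn}}\Big).$$
\item[(iii)] The exponent $1/m$ in {\rm (i)} and {\rm (ii)}, and the coefficient $1$ of $\e^{1/m}$ in {\rm (ii)}, are best possible. Namely,
$$b_r(T_\delta)=\frac{1-\delta^n}{1-\delta^m},\qquad\text{and}\qquad d(T_\delta)=1+\delta+o(\delta)\ \text{ as }\delta\to0.$$
\end{enumerate}
\end{Th}

The case $\e=0$ recovers the theorems of \cite{SSZ2} and \cite{LW}. For the inequality in the main theorem of \cite{SSZ2} the sharp order is $\sqrt\e$. For the Soprunov--Zvavitch inequality ($r=2$) it is $\e^{1/(n-1)}$, and in this case the factor $n^{C/(n-1)}$ in (i) is bounded independently of the dimension.

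Stability is known for several other extremal properties of the simplex; see \cite{Bo} for the Rogers--Shephard and Zhang inequalities, and \cite{BGG} for recent work. The exponent $1/(n-1)$ is also the sharp one for the stability of Minkowski's problem \cite{BMR}. We do not use these results.

We now outline the proof. Its starting point is the argument of Langharst and Wang with inner parallel bodies, which we repeat in Lemma~\ref{L:LW} while keeping track of $b_2(K)$. By itself this gives an inradius estimate with exponent $1/n$, which is not optimal for any $r$. To go further we first prove that stability in terms of volume is \emph{linear}.

\begin{Th}\label{T:vol}
There is an absolute constant $C$ with the following property. If $K\subset\R^n$ is a convex body and $\e=b_2(K)-1\le n^{-C}$, then $K$ is contained in a simplex $\D$ such that
$$V_n(\D)\le(1+n^C\e)V_n(K).$$
Moreover, $|V(L,K[n-1])-V_n(K)|\le n^C\e\, V_n(K)$ for every compact convex set $L\subseteq\D$ which meets all facets of $\D$.
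\end{Th}

To prove it we show that every support function is almost affine on the boundary of the polar body, in mean square with respect to the cone-volume measure. This forces the normals of $K$ to gather in $n+1$ clusters. An inclusion at the centroid of $K$ then improves the mean size of the clusters from $\sqrt\e$ to $\e$.

The second ingredient passes from volumes to inclusions. Let $\rho(K,A)$ be the inradius of $K$ relative to $A$, that is, the largest $t$ such that $K$ contains a translate of $tA$.

\begin{Th}\label{T:inr}
Let $2\le r\le n$ and $m=n-r+1$. For all convex bodies $K\subseteq A$ in $\R^n$,
$$\big(1-\rho(K,A)\big)^m\le 1-\frac{V_n(K)}{b_r(K)\,V(A,K[n-1])}.$$
Equality holds for $K=T_\delta$ and $A=\conv\{0,e_1,\dots,e_n\}$, for all $0<\delta<1$.
\end{Th}

The reason for the exponent $m$ is algebraic. The bodies $L_2,\dots,L_r$ in \eqref{e:B} cut out an $m$-dimensional subvariety of a toric variety, and on it we apply the Diskant inequality of Boucksom, Favre and Jonsson \cite{BFJ}.

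Section~\ref{S:Wulff} contains the estimates for Wulff shapes. Theorems~\ref{T:vol}, \ref{T:inr} and \ref{T:main} are proved in Sections~\ref{S:vol}, \ref{S:inr} and \ref{S:main}. In Section~\ref{S:last} we treat the product form of the Bezout inequality and say which constants remain undetermined.

\section{Preliminaries}

\subsection{Basic definitions}
The facts in this section can be found in \cite{Sch}. A convex body is a compact convex set with non-empty interior. By continuity, \eqref{e:B} extends to all compact convex sets $L_i$. We write $B_2^n$ for the Euclidean unit ball, and $h_K$, $S_K$, $K^\circ$ for the support function, the surface area measure and the polar of $K$. Support functions are defined on all of $\R^n$. The measure $S_K$ has its barycenter at the origin, it is not concentrated on a great subsphere, and $S_{K+L}\ge S_K$. If the centroid of $K$ is at the origin, then $-K\subseteq nK$. We have
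$$1/d(K)=\max\{\rho(K,S):\ S\supseteq K\text{ is a simplex}\},$$
and $d(K)\le n^2$ by John's theorem.

With $K$ fixed, we abbreviate
$$\mu(L)=\frac{V(L,K[n-1])}{V_n(K)}=\frac1{nV_n(K)}\int_{\mS^{n-1}}h_L\,dS_K .$$
This functional is monotone, translation invariant and Minkowski linear, and $\mu(K)=1$. For a unit vector $v$,
\begin{equation}\label{e:proj}
\mu([0,v])=\frac{V_{n-1}(K|v^\perp)}{nV_n(K)},
\end{equation}
where $K|v^\perp$ is the orthogonal projection. Minkowski's first inequality reads
\begin{equation}\label{e:mink}
\mu(L)\ge\big(V_n(L)/V_n(K)\big)^{1/n},
\end{equation}
and iterating the Aleksandrov--Fenchel inequality gives
\begin{equation}\label{e:AF}
V(L,P[n-1])\,V(L,K[n-1])^{n-2}\le V(L,P,K[n-2])^{n-1}.
\end{equation}

\subsection{Inner parallel bodies}
Let $L$ be a convex body containing the origin, and let $\rho=\rho(K,L)$. For $t\ge0$ put
$$K_t=\{x\in\R^n:\ x+tL\subseteq K\}.$$
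This is the Wulff shape of $h_K-th_L$. The sets $K_t$ decrease with $t$, and they are convex bodies for $t<\rho$. Aleksandrov's variational lemma gives
\begin{equation}\label{e:flow}
V_n(K_t)=n\int_t^\rho V(L,K_s[n-1])\,ds,\qquad 0\le t\le\rho .
\end{equation}
Also $h_{K_t}=h_K-th_L$ almost everywhere with respect to $S_{K_t}$, so
\begin{equation}\label{e:tight}
V(K,K_t[n-1])=V_n(K_t)+tV(L,K_t[n-1]),\qquad 0\le t<\rho .
\end{equation}
See \cite[Section 7.5]{Sch}; a proof of \eqref{e:flow} is also given in \cite[Section 2]{LW}.

\section{Estimates for Wulff shapes}\label{S:Wulff}

The first lemma is a quantitative form of the argument in \cite[Section 4]{LW}.

\begin{Lemma}\label{L:LW}
Let $\theta=b_2(K)^{n-1}-1$, and let $L$ be a convex body with $0\in L$ and $\mu(L)=1$. Then
$$V_n(K_t)\ge\big((1-t)^n-\theta\big)V_n(K),\qquad 0\le t\le 1 .$$
\end{Lemma}

\begin{proof}
Since $K_s+sL\subseteq K$, we have $\mu(K_s)\le1-s$ for $s\le\rho$. In particular $\rho\le1$. By \eqref{e:AF} and the definition of $b_2(K)$,
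$$V(L,K_s[n-1])\le b_2(K)^{n-1}\mu(K_s)^{n-1}V_n(K)\le(1+\theta)(1-s)^{n-1}V_n(K).$$
By \eqref{e:flow}, $V_n(K)-V_n(K_t)\le(1+\theta)(1-(1-t)^n)V_n(K)$ for $t\le\rho$, which gives the claim in this range. At $t=\rho$ we get $(1-\rho)^n\le\theta$, so the claim is trivial for $\rho<t\le 1$.
\end{proof}

\begin{Cor}\label{C:centroid}
Suppose that the centroid of $K$ is at the origin and $\theta<\frac1{n+1}$. Then
$$\Big(\frac1{n+1}-\theta\Big)\la x,v\ra\le\mu([0,v])\qquad\text{for all }x\in K^\circ,\ v\in\R^n .$$
\end{Cor}

\begin{proof}
Let $L$ be as in Lemma~\ref{L:LW}. The function $\tau(x)=\max\{t:x+tL\subseteq K\}$ is concave on $K$, and $\{\tau\ge t\}=K_t$. By Jensen's inequality,
$$\tau(0)\ge\frac1{V_n(K)}\int_K\tau=\int_0^1\frac{V_n(K_t)}{V_n(K)}\,dt\ge\frac1{n+1}-\theta .$$
By homogeneity, $(\frac1{n+1}-\theta)L\subseteq\mu(L)K$ for every convex body $L$ containing the origin. Now let $L$ tend to $[0,v]$.
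\end{proof}

We also need a mean square form of the stability of Minkowski's inequality. The method, through Reilly's formula, is due to Kolesnikov and Milman \cite{KM1,KM2}, who obtained estimates of this type for origin-symmetric bodies. We include a proof because our bodies are not symmetric.

\begin{Prop}\label{P:L2}
Let $P\subseteq K$ be convex bodies with $aB_2^n\subseteq K\subseteq RB_2^n$, and put
$\mathcal D=\mu(P)-(V_n(P)/V_n(K))^{1/n}$. Then
$$\min_{\lambda\in\R,\ z\in\R^n}\int_{\mS^{n-1}}\big(h_P(u)-\lambda h_K(u)-\la z,u\ra\big)^2dS_K(u)\le\frac{200\,n^3R^2}{a}\,V_n(K)\,\mathcal D .$$
\end{Prop}

\begin{proof}
The functions $h_K,u_1,\dots,u_n$ are linearly independent in $L^2(S_K)$, so the left side is continuous in $K$ and $P$. We may therefore assume that both bodies are smooth with positive curvature. Translate $P$ so that $0\in P\subseteq 2RB_2^n$; this changes neither side.

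Let $v(t)=V_n(K+tP)$ and $\Phi=(v/v(0))^{1/n}$. Then $\Phi$ is concave, $\Phi'(0)=\mu(P)\le1$, and $\Phi(t)\ge1+t(\mu(P)-\mathcal D)$ by the Brunn--Minkowski inequality. By Taylor's formula there is $t\in(0,1/n)$ with $-\Phi''(t)\le2n\mathcal D$. Fix this $t$ and put $M=K+tP$. Then $aB_2^n\subseteq M\subseteq2RB_2^n$ and $v(t)\le eV_n(K)$. Hence, at the point $t$,
\begin{equation}\label{e:second}
\frac{n-1}{n}\,\frac{(v')^2}{v}-v''=-nv\,\frac{\Phi''}{\Phi}\le2e\,n^2V_n(K)\,\mathcal D .
\end{equation}

Let $\nu$ be the outer unit normal of $\partial M$, let $\II$ be its second fundamental form, $H=\operatorname{tr}\II$, and $\zeta=h_P\circ\nu$. Write $\nabla_\partial$ for the gradient along $\partial M$. The first two variations of the volume are (see \cite{Co})
$$v'=\int_{\partial M}\zeta,\qquad v''=\int_{\partial M}\big(H\zeta^2-\la\II^{-1}\nabla_\partial\zeta,\nabla_\partial\zeta\ra\big).$$
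Put $\lambda=v'/(nv)=\Phi'/\Phi\in[0,1]$. Let $w$ solve the Neumann problem $\operatorname{tr}D^2w=n\lambda$ in $M$, $\partial_\nu w=\zeta$ on $\partial M$. Reilly's formula \cite{Re} states that
\begin{multline*}
\int_M\big((\operatorname{tr}D^2w)^2-\|D^2w\|^2\big)\\
=\int_{\partial M}\big(H\zeta^2-2\la\nabla_\partial\zeta,\nabla_\partial w\ra+\la\II\nabla_\partial w,\nabla_\partial w\ra\big),
\end{multline*}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Completing the square shows that the right side is at least $v''$. Therefore $\int_M\|D^2w-\lambda I\|^2$ is at most the left side of \eqref{e:second}.

Let $f=\nabla w-\lambda x-z$, with $z$ chosen so that $\int_Mf=0$. The Payne--Weinberger inequality \cite{PW}, whose constant is $(\operatorname{diam}M/\pi)^2$, gives $\int_M|f|^2\le4R^2\int_M\|Df\|^2$. The divergence theorem for the field $|f|^2x$ then yields
$$a\int_{\partial M}|f|^2\le\int_M\big(n|f|^2+4R|f|\,\|Df\|\big)\le8nR^2\int_M\|D^2w-\lambda I\|^2 .$$
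On $\partial M$ we have $\la f,\nu\ra=(1-\lambda t)h_P(\nu)-\lambda h_K(\nu)-\la z,\nu\ra$. Since $1-\lambda t\ge\frac12$ and $S_M\ge S_K$, the claim follows with the constant $64e<200$.
\end{proof}

\section{Proof of Theorem \ref{T:vol}}\label{S:vol}

In this section only, $O(s)$ denotes a quantity whose norm is at most $n^cs$, where $c$ is an absolute constant that may change from one occurrence to the next. We assume that $\e=b_2(K)-1\le n^{-C}$ with $C$ sufficiently large. In particular $\theta=O(\e)$ in Lemma~\ref{L:LW}.

\subsection{Normalization}
Put the centroid of $K$ at the origin. Let $Y$ be the random vector in $\partial K^\circ$ defined by
$$\E f(Y)=\frac1{nV_n(K)}\int_{\mS^{n-1}}f\Big(\frac u{h_K(u)}\Big)h_K(u)\,dS_K(u).$$
Then $\E Y=0$, $h_K(Y)=1$, and $\E h_L(Y)=\mu(L)$ for all $L$. The covariance matrix of $Y$ is non-degenerate, and a linear map applied to $K$ acts on $Y$ by its inverse transpose. So we may assume that $\E\,Y\otimes Y=I$. We claim that then
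\begin{equation}\label{e:pos}
n^{-2}B_2^n\subseteq K\subseteq\sqrt n\,B_2^n,\qquad\text{and so}\qquad K^\circ\subseteq n^2B_2^n .
\end{equation}
Indeed, for $x\in K$ the variable $\la x,Y\ra$ has mean zero and takes values in $[-n,1]$. Hence $|x|^2=\E\la x,Y\ra^2\le n$. For a unit vector $v$ we have $\mu([0,v])=\frac12\E|\la v,Y\ra|\le\frac12$. By \eqref{e:proj}, $K$ has a chord parallel to $v$ of length at least $2/n$. Thus $\frac2nB_2^n\subseteq K-K\subseteq(n+1)K$, and \eqref{e:pos} follows.

\subsection{Support functions are almost affine}
Let $\mathcal A$ be the space of random variables $\lambda+\la z,Y\ra$ with $\lambda\in\R$ and $z\in\R^n$. Distances to $\mathcal A$ are measured in $L^2$.

\begin{Lemma}\label{L:affine}
For every convex body $L$ containing the origin,
$$\dist(h_L(Y),\mathcal A)=\mu(L)\,O(\sqrt\e).$$
Consequently $\dist(Y_iY_j,\mathcal A)=O(\sqrt\e)$ for any two coordinates $Y_i,Y_j$ of $Y$.
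\end{Lemma}

\begin{proof}
We may assume that $\mu(L)=1$. Let $t=1/n$ and $P=K_t$. Since $(1-t)^n\ge\frac14$, Lemma~\ref{L:LW} and \eqref{e:mink} give
$$1-t-4\theta\le\big(V_n(P)/V_n(K)\big)^{1/n}\le\mu(P)\le1-t .$$
By Proposition~\ref{P:L2} and \eqref{e:pos}, $\dist(h_P(Y),\mathcal A)=O(\sqrt\e)$. The variable $g=1-th_L(Y)-h_P(Y)$ is non-negative, it is $O(1)$ by \eqref{e:pos}, and $\E g\le4\theta$. Hence $\E g^2=O(\e)$. The first claim follows because $h_L(Y)=n(1-h_P(Y)-g)$.

For a unit vector $a$, apply the first claim to
$$L=\conv\bigcup_{|s|\le n^2}\big(2sa+(n^4-s^2)K\big).$$
Here $h_L(Y)=\la a,Y\ra^2+n^4$ and $\mu(L)=1+n^4$. So $\dist(\la a,Y\ra^2,\mathcal A)=O(\sqrt\e)$, and the second claim follows by polarization.
\end{proof}

\subsection{The normals form $n+1$ clusters}
For $x\in\R^n$ write $\hat x=(1,x)\in\R^{n+1}$. Then $\E\,\hat Y\otimes\hat Y=I$, and $1\le|\hat x|^2\le2n^4$ for $x\in K^\circ$.

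\begin{Lemma}\label{L:cluster}
There are $x_0,\dots,x_n\in K^\circ$ such that $\E\min_j|Y-x_j|^2=O(\e)$.
\end{Lemma}

\begin{proof}
Define the symmetric matrix
$$Q(x)=\hat x\otimes\hat x-\E\big[\la\hat x,\hat Y\ra\,\hat Y\otimes\hat Y\big],\qquad\text{and let}\quad q(x)=\|Q(x)\| .$$
The coordinates of $\hat Y$ form an orthonormal basis of $\mathcal A$. So each entry of $Q(Y)$ is a product $\hat Y_i\hat Y_j$ minus its orthogonal projection onto $\mathcal A$. By Lemma~\ref{L:affine}, $\E q(Y)^2=O(\e)$. For all $x,x'$ we have the identity
$$Q(x)\hat x'-Q(x')\hat x=\la\hat x,\hat x'\ra(\hat x-\hat x'),$$
because the terms with expectations cancel. Hence
\begin{equation}\label{e:dich}
|\la\hat x,\hat x'\ra|\,|x-x'|\le2n^2\big(q(x)+q(x')\big)\qquad\text{for }x,x'\in K^\circ .
\end{equation}

If $W$ is a proper subspace of $\R^{n+1}$, then $\E\dist(\hat Y,W)^2\ge1$. So the event $\dist(\hat Y,W)^2\ge\frac12$ has probability at least $1/(4n^4)$. By Markov's inequality there is $x\in K^\circ$ with $\dist(\hat x,W)^2\ge\frac12$ and $q(x)^2\le8n^4\,\E q(Y)^2$. Choose $x_0,\dots,x_n$ successively in this way, each time taking for $W$ the span of the vectors $\hat x_i$ already chosen. Then $q(x_j)=O(\sqrt\e)$, and $|x_i-x_j|^2\ge\frac12$ for $i\ne j$.

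By \eqref{e:dich}, $\la\hat x_i,\hat x_j\ra=O(\sqrt\e)$ for $i\neq j$. So the Gram matrix of $\hat x_0,\dots,\hat x_n$ is at least $\frac12I$. The matrix $\sum_j\hat x_j\otimes\hat x_j$ has the same eigenvalues, and therefore $\max_j\la\hat Y,\hat x_j\ra^2\ge1/(2n+2)$. Applying \eqref{e:dich} once more, we get $\min_j|Y-x_j|=O(q(Y)+\sqrt\e)$.
\end{proof}

Let $J$ be the least index $j$ for which $|Y-x_j|$ is minimal. Let $p_j$ be the probability that $J=j$, and put $y_j=\E[Y\mid J=j]\in K^\circ$ (put $y_j=x_j$ if $p_j=0$). Let $\xi=Y-y_J$. A conditional mean minimizes the mean square distance, so
\begin{equation}\label{e:xi2}
\E|\xi|^2=O(\e).
\end{equation}
Since $\xi$ has conditional mean zero given $J$, we obtain
\begin{equation}\label{e:frame}
\sum_jp_jy_j=0,\qquad\sum_jp_j\,\hat y_j\otimes\hat y_j=I+O(\e).
\end{equation}
Thus the $n+1$ vectors $\sqrt{p_j}\,\hat y_j$ in $\R^{n+1}$ have Gram matrix $I+O(\e)$. In particular, the points $y_j$ are affinely independent, and
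\begin{equation}\label{e:gram}
p_j\ge\frac1{4n^4},\qquad\la y_i,y_j\ra=-1+O(\e)\quad\text{for }i\ne j .
\end{equation}

\subsection{The clusters have linear size}
The Cauchy--Schwarz inequality and \eqref{e:xi2} give only $\E|\xi|=O(\sqrt\e)$. Corollary~\ref{C:centroid} removes the square root.

\begin{Lemma}\label{L:linear}
$\E|\xi|=O(\e)$.
\end{Lemma}

\begin{proof}
Fix $j$ and let $v=y_j+a$, where $|a|\le1/(4n^2)$. By \eqref{e:gram}, $\la y_i,v\ra\le-\frac12$ for $i\ne j$. Since $\sum_ip_iy_i=0$, it follows that $\la y_j,v\ra\ge\frac12(1-p_j)\ge1/(8n^4)$. Also $|v|\le2n^2$. Hence $\la Y,v\ra$ has the same sign as $\la y_J,v\ra$ whenever $|\xi|<1/(16n^6)$. By \eqref{e:xi2} and Chebyshev's inequality, this condition fails with probability $O(\e)$. Therefore
$$\mu([0,v])=\E\max\{\la Y,v\ra,0\}=p_j\la y_j,v\ra+O(\e).$$
Corollary~\ref{C:centroid} now gives
\begin{equation}\label{e:flat}
\la x,v\ra\le(n+1)p_j\la y_j,v\ra+O(\e)\qquad\text{for all }x\in K^\circ .
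\end{equation}
Taking $x=y_j$ we get $(n+1)p_j\ge1-O(\e)$. This holds for every $j$, and the $p_j$ add up to one. So $(n+1)p_j=1+O(\e)$.

Now take $x=Y$ in \eqref{e:flat}. The variable $\la\xi,v\ra\mathbf 1_{\{J=j\}}$ is bounded above by $O(\e)$ and has mean zero. Its $L^1$ norm is therefore $O(\e)$. Subtracting the variables that correspond to $v=y_j+a$ and to $v=y_j$, we find that $\E|\la\xi,a\ra|\mathbf 1_{\{J=j\}}=O(\e)$. It remains to let $a$ run over the vectors $e_i/(4n^2)$ and to sum over $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vol}]
Let $\D=\{x:\la x,y_j\ra\le1\text{ for }0\le j\le n\}$. The points $y_j$ are the vertices of a simplex which lies in $K^\circ$ and has the origin in its interior. So $\D$ is a simplex containing $K$. For $x\in\D$ we have $-1/p_j\le\la x,y_j\ra\le1$, and hence $|x|=O(1)$ by \eqref{e:frame} and \eqref{e:gram}.

If $L\subseteq\D$ meets every facet of $\D$, then $h_L(y_j)=1$ for all $j$. By Lemma~\ref{L:linear},
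$$|\mu(L)-1|=\big|\E\big(h_L(Y)-h_L(y_J)\big)\big|\le\max_{x\in\D}|x|\cdot\E|\xi|=O(\e).$$
Finally, \eqref{e:mink} gives $V_n(\D)/V_n(K)\le\mu(\D)^n=1+O(\e)$.
\end{proof}

\section{Proof of Theorem \ref{T:inr}}\label{S:inr}

We use the following result \cite[Theorem F]{BFJ}. Let $\alpha,\beta$ be nef and big divisor classes on an irreducible complex projective variety of dimension $m\ge2$. Let $s$ be the largest number such that $\alpha-s\beta$ is pseudoeffective. Then
\begin{equation}\label{e:BFJ}
(\alpha^{m-1}\beta)^{\frac m{m-1}}-(\alpha^m)(\beta^m)^{\frac1{m-1}}\ge\Big((\alpha^{m-1}\beta)^{\frac1{m-1}}-s(\beta^m)^{\frac1{m-1}}\Big)^m .
\end{equation}
We transfer it to mixed volumes by restricting to a general complete intersection. This device goes back to the proofs of the Aleksandrov--Fenchel inequality by Khovanskii and Teissier; see \cite[Section 5.4]{Fu}, and \cite{HMWX} for related recent inequalities.

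\begin{Prop}\label{P:Diskant}
Let $1\le m\le n-1$, and let $K\subseteq A$ and $M$ be convex bodies in $\R^n$. Put $\sigma=V(K,M[n-1])/V(A,M[n-1])$. Then
$$V(K[m],M[n-m])\le\big(1-(1-\sigma)^m\big)\,V(A,K[m-1],M[n-m]).$$
\end{Prop}

\begin{proof}
For $m=1$ this is an identity, so let $m\ge2$. By continuity and homogeneity we may assume that $K\subseteq A$ and $M$ are lattice polytopes. Take a smooth projective toric variety whose fan refines their normal fans. The three polytopes define base point free divisors on it, whose intersection numbers are $n!$ times the corresponding mixed volumes \cite[Section 5.4]{Fu}. The divisor of $M$ is big. So, by Bertini's theorem, $n-m$ general members of its linear system intersect in a smooth irreducible variety $Z$ of dimension $m$.

Let $\alpha,\beta,\gamma$ be the restrictions to $Z$ of the classes of $K,A,M$. They are nef and have positive top self-intersections, so they are big. Let $s>0$ be as in \eqref{e:BFJ}. A pseudoeffective class has non-negative intersection with any product of $m-1$ nef classes. Thus $(\alpha-s\beta)\gamma^{m-1}\ge0$, which means that $s\le\sigma\le1$. In the same way, replacing the factors $\alpha$ by $s\beta$ one at a time, we get $\alpha^{m-1}\beta\ge s^{m-1}\beta^m$. Since $K\subseteq A$, we also have $\alpha^{m-1}\beta\le\beta^m$. Hence the number $\lambda=(\beta^m/\alpha^{m-1}\beta)^{1/(m-1)}$ lies in $[1,1/s]$.

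In this notation \eqref{e:BFJ} says that
$$\frac{\alpha^m}{\alpha^{m-1}\beta}\le\frac{1-(1-s\lambda)^m}{\lambda}.$$
The numerator on the right is a concave function of $\lambda\in[0,1/s]$ which vanishes at zero. So the quotient is non-increasing in $\lambda$, and it is at most $1-(1-s)^m\le1-(1-\sigma)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inr}]
Use \eqref{e:B} with $L_1=A$ and $L_2=\dots=L_r=M$. Since $r-1=n-m$, Proposition~\ref{P:Diskant} gives, for every convex body $M$,
\begin{equation}\label{e:sigma}
\frac1{b_r(K)\mu(A)}\le\frac{V(K[m],M[n-m])}{V(A,K[m-1],M[n-m])}\le1-(1-\sigma)^m .
\end{equation}
We may assume that $0\in A$. Let $\rho=\rho(K,A)$, and take for $M$ the inner parallel body $K_t$ relative to $A$, where $t<\rho$. By \eqref{e:flow} and monotonicity, $V_n(K_t)\le n(\rho-t)V(A,K_t[n-1])$. Then \eqref{e:tight} shows that $t\le\sigma\le t+n(\rho-t)$. Letting $t\to\rho$ in \eqref{e:sigma} proves the inequality. The case of equality is checked in Section~\ref{S:trunc}.
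\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

We start with the example, which gives part (iii), and then prove the two upper bounds.

\subsection{Truncated simplices}\label{S:trunc}
Let $\D=\conv\{0,e_1,\dots,e_n\}$, $F=\conv\{e_1,\dots,e_n\}$, and $T=T_\delta=(1-\delta)\D+\delta F$. In this subsection we scale the volume so that $V_n(\D)=1$. The letter $\cL$ stands for a list of compact convex sets of the appropriate length.

Every face of $\D$ of positive dimension meets $F$. If $\cL$ consists of polytopes, it follows that $h_\D=h_F$ on the support of the mixed area measure of $(\D,\cL)$. Hence $V(\D,\D,\cL)=V(F,\D,\cL)$, and by continuity this holds for every $\cL$. Expanding by multilinearity, we obtain for $1\le k\le n$
\begin{equation}\label{e:T}
\begin{split}
V(\D,T[k-1],\cL)&=V(\D[k],\cL),\\
V(T[k],\cL)&=(1-\delta^k)V(\D[k],\cL)+\delta^kV(F[k],\cL).
\end{split}
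\end{equation}
In particular, $V_n(T)=1-\delta^n$, $V(\D,T[n-1])=1$, and $V(F,T[n-1])=1-\delta^{n-1}$.

To compute $b_r(T)$, replace $L_1$ in \eqref{e:B} by the intersection of its supporting half-spaces whose normals are the facet normals of $T$. The left side does not decrease and the right side does not change. The new set is a translate of $a\D+a'F$ with $a,a'\ge0$. So by linearity it is enough to consider $L_1=F$ and $L_1=\D$.

For $L_1=F$, the inclusion $F\subseteq T$ shows that \eqref{e:B} holds with $b=(1-\delta^n)/(1-\delta^{n-1})$, which is at most $(1-\delta^n)/(1-\delta^m)$. For $L_1=\D$, formula \eqref{e:T} with $k=m$ shows that it holds with $b=(1-\delta^n)/(1-\delta^m)$, and that there is equality when $L_2=\dots=L_r=F$. Thus
$$b_r(T)=\frac{1-\delta^n}{1-\delta^m}.$$

Let $\ell(x)=x_1+\dots+x_n$. The body $T$ contains a translate of $(1-\delta)\D$, and $\ell(T)$ has length $1-\delta$. So $\rho(T,\D)=1-\delta$. This gives the equality in Theorem~\ref{T:inr}, and also $d(T)\le1/(1-\delta)$.

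For the lower bound on $d(T)$, choose a simplex $S\supseteq T$ with $\rho(T,S)=1/d(T)\ge1-\delta$. Then $S\to\D$ as $\delta\to0$. Label the vertices of $S$ so that $s_0\to0$ and $s_i\to e_i$ for $i\geq 1$, and let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates with respect to $S$. For $i\ge1$ pick $l\ge1$ different from $i$. Since $\delta e_l\in S$,
$$0\le\lambda_i(\delta e_l)=\lambda_i(0)+\delta\big(\lambda_i(e_l)-\lambda_i(0)\big)=\lambda_i(0)+o(\delta).$$
Now $0=\ell(s_0)+\sum_{i\ge1}\lambda_i(0)(\ell(s_i)-\ell(s_0))$ and $\ell(s_i)-\ell(s_0)\to1$. Hence $\ell(s_0)\le o(\delta)$, and $\ell(S)$ has length at least $1-o(\delta)$. It follows that $\rho(T,S)\le1-\delta+o(\delta)$. This proves (iii).

\subsection{The estimate with a polynomial constant}
Since $1-1/(xy)\le(x-1)+(y-1)$ for $x,y\ge1$, Theorem~\ref{T:inr} implies
\begin{equation}\label{e:use}
\big(1-\rho(K,A)\big)^m\le\e+\mu(A)-1\qquad\text{for all }A\supseteq K .
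\end{equation}
Let $C$ be the constant of Theorem~\ref{T:vol}. We prove (i) with $C+1$ in its place. If $\e>n^{-C}$, the claim is trivial. Otherwise $b_2(K)-1\le\e\le n^{-C}$, and Theorem~\ref{T:vol} provides a simplex $\D\supseteq K$ with $\mu(\D)\le1+n^C\e$. Now apply \eqref{e:use} with $A=\D$.

\subsection{The leading constant}
In the last argument the term $\mu(A)-1$ could be much larger than $\e$. To prove (ii) we choose a smaller body $A$, for which this term is negligible. Let $m\ge2$, and write $O_n$ for bounds whose constants depend only on $n$. By (i) and the bound $d(K)\le n^2$, we may assume that $\e$ is positive and small in terms of $n$.

Let $\D$ be the simplex from Theorem~\ref{T:vol}, and move the origin to its centroid. The simplex $\D^-=-\frac1n\D$ is spanned by the centroids of the facets of $\D$. So Theorem~\ref{T:vol} gives
\begin{equation}\label{e:omega}
\mu(\D)-\mu(\D^-)=O_n(\e),\qquad\omega:=\frac{V_n(\D\setminus K)}{V_n(\D)}=O_n(\e).
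\end{equation}

\begin{Lemma}\label{L:cap}
Let $\kappa,\eta\in(0,1)$ satisfy $\eta>(n+1)(n/\kappa)^{n-1}\omega$. Then
$$(1-\eta)h_\D-h_K\le\kappa\,(h_\D-h_{\D^-}).$$
\end{Lemma}

\begin{proof}
Fix $u\in\mS^{n-1}$. Order the vertices $v_0,\dots,v_n$ of $\D$ so that the numbers $a_j=\la v_j,u\ra$ are non-increasing. They add up to zero, and $h_\D(u)=a_0$. Put
$$g=h_\D(u)-h_{\D^-}(u)=\frac1n\sum_{j<n}(a_0-a_j).$$
Then $a_0-a_j\le ng$ for $j<n$, and $a_0-a_n\le(n+1)a_0$. Suppose that $h_K(u)<a_0-\eta a_0-\kappa g$. Then the points
$$v_0,\qquad v_0+\frac\kappa n(v_j-v_0)\quad(1\le j<n),\qquad v_0+\frac\eta{n+1}(v_n-v_0)$$
lie in $\D$ and satisfy $\la x,u\ra>h_K(u)$. They span a simplex in $\D\setminus K$ of volume $(\kappa/n)^{n-1}\frac{\eta}{n+1}V_n(\D)>\omega V_n(\D)$, which is impossible.
\end{proof}

Take $\kappa=\e^{(m-1)/(mn)}$, so that $\e\kappa^{1-n}=\kappa\e^{1/m}$. By \eqref{e:omega}, Lemma~\ref{L:cap} applies with some $\eta=O_n(\kappa\e^{1/m})$. Let
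$$A=\conv\big(K\cup(1-\eta)\D\big).$$
Then $h_A-h_K\le\kappa(h_\D-h_{\D^-})$, so $\mu(A)-1=O_n(\kappa\e)$ by \eqref{e:omega}. Inequality \eqref{e:use} gives $1-\rho(K,A)\le\e^{1/m}(1+O_n(\kappa))$. Hence
$$\frac1{d(K)}\ge\rho(K,\D)\ge(1-\eta)\rho(K,A)\ge1-\e^{1/m}\big(1+O_n(\kappa)\big).$$
Since $\e^{1/m}\le\kappa$, this is (ii). The proof of Theorem~\ref{T:main} is complete. \qed

\section{The product form and the dependence on the dimension}\label{S:last}

The conjecture in \cite{SZ} was stated for the inequality
$$V(L_1,\dots,L_r,K[n-r])\,V_n(K)^{r-1}\le c\prod_{i=1}^rV(L_i,K[n-1])$$
with $c=1$. Let $c_r(K)$ be the best constant $c$ here. In contrast with \eqref{e:B}, the sharp exponent for this inequality does not depend on $r$.

\begin{Cor}
For $2\le r\le n$ and every convex body $K\subset\R^n$,
$$1-\frac1{d(K)}\le C'\big(c_r(K)-1\big)^{\frac1{n-1}},$$
where $C'$ is an absolute constant. The exponent is optimal for every $n$ and $r$.
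\end{Cor}

\begin{proof}
Taking $L_3=\dots=L_r=K$ shows that $c_r(K)\ge b_2(K)$, so the inequality follows from Theorem~\ref{T:main}(i). In the notation of Section~\ref{S:trunc}, formula \eqref{e:T} gives $V(L,T_\delta[n-1])\ge(1-\delta^{n-1})V(L,\D[n-1])$. Since $T_\delta\subseteq\D$ and $c_r(\D)=1$ by \cite{SZ}, we get $c_r(T_\delta)\le(1-\delta^{n-1})^{-r}$. On the other hand, $d(T_\delta)=1+\delta+o(\delta)$.
\end{proof}

\begin{Rem}
The linear order in Theorem~\ref{T:vol} is optimal. Let $K=\conv(\D\cup\{p\})$, where $p$ lies at a small height $h$ above the centroid of a facet $F$ of a fixed simplex $\D$. From $b_n(\D)=1$ and monotonicity we get $b_n(K)\le V_n(K)/V_n(\D)=1+O_n(h)$.

Let $S\supseteq K$ be a simplex of least volume. Then $S\to\D$ as $h\to0$. Let $F'$ be the image of $F$ under the homothety of ratio $\frac12$ about its centroid. For small $h$, the part of $\partial S$ near $F'$ is the graph of an affine function over $F'$. The mean of this function is its value at the centroid, so it is at least $h$. The mean height of $K$ over $F'$ is a fixed fraction of $h$, less than one. Hence $V_n(S\setminus K)$ is at least a positive constant times $h$.
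\end{Rem}

\begin{Rem}
A power of $n$ is necessary in Theorem~\ref{T:main}(i). Let $K$ be the unit cube. Replacing $L_1$ and $L_2$ by their bounding boxes, with sides $a_i$ and $a_i'$, we get $V(L_1,L_2,K[n-2])\le\frac1{n(n-1)}\sum_{i\ne j}a_ia_j'$. Hence $b_2(K)\le n/(n-1)$. Also $d(K)\ge n$, because $K$ is centrally symmetric. So for $r=2$ the factor $n^C$ cannot be replaced by anything smaller than $(n-1)/e$.

We have not determined the least admissible value of $C$. For $r=n$ the sharp order of $d(K)-1$ is linear in $\e$, but the best leading constant is also left open. Theorem~\ref{T:main} only places it between $1$ and $n^C$.
\end{Rem}

\begin{thebibliography}{HMWX}

\bibitem[Bo]{Bo} K. J. B\"or\"oczky, \emph{The stability of the Rogers--Shephard inequality and of some related inequalities}, Adv. Math. \textbf{190} (2005), 47--76.

\bibitem[BMR]{BMR} K. B\"or\"oczky, J. M. Machado, J. P. G. Ramos, \emph{Quantitative stability for Minkowski's problem}, arXiv:2603.17726.

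\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[BGG]{BGG} R. Brandenberg, B. Gonz\'alez Merino, F. Grundbacher, \emph{Tight stability estimates near the simplex and applications for the Banach--Mazur distance and Rogers--Shephard-type inequalities}, arXiv:2607.27041.

\bibitem[Co]{Co} A. Colesanti, \emph{From the Brunn--Minkowski inequality to a class of Poincar\'e type inequalities}, Commun. Contemp. Math. \textbf{10} (2008), 765--772.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[HMWX]{HMWX} J. Huh, M. Micha{\l}ek, B. Wang, J. Xiao, \emph{Correlation inequalities for volume polynomials}, arXiv:2610.34562.

\bibitem[KM1]{KM1} A. V. Kolesnikov, E. Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

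\bibitem[KM2]{KM2} A. V. Kolesnikov, E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022), no. 1360.

\bibitem[LW]{LW} D. Langharst, S. Wang, \emph{The B\'ezout inequality for mixed volumes characterizes simplices}, arXiv:2609.20380.

\bibitem[PW]{PW} L. E. Payne, H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem[Re]{Re} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem[SSZ1]{SSZ1} C. Saroglou, I. Soprunov, A. Zvavitch, \emph{Characterization of simplices via the Bezout inequality for mixed volumes}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5333--5340.

\bibitem[SSZ2]{SSZ2} C. Saroglou, I. Soprunov, A. Zvavitch, \emph{Wulff shapes and a characterization of simplices via a Bezout type inequality}, Adv. Math. \textbf{357} (2019), 106789.

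\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[SZ]{SZ} I. Soprunov, A. Zvavitch, \emph{Bezout inequality for mixed volumes}, Int. Math. Res. Not. (2016), no. 23, 7230--7252.

\bibitem[Sz]{Sz} M. Szusterman, \emph{Extremizers in Soprunov and Zvavitch's Bezout inequalities for mixed volumes}, J. Math. Anal. Appl. \textbf{529} (2024), 127461.

\bibitem[Xi]{Xi} J. Xiao, \emph{B\'ezout type inequality in convex geometry}, arXiv:1704.00883.

\end{thebibliography}

\end{document}
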